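\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\des}{des}

\title[Counterexamples with prescribed zeros]
{Counterexamples to the Neggers-Stanley conjecture with prescribed zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en showed that the descent polynomial of the linear extensions of a
labeled poset can have arbitrarily many non-real zeros. We determine exactly
which zeros it can have. An integer polynomial divides such a polynomial if and
only if it has no positive real zero, and for naturally labeled posets the only
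further condition is that the constant term be $\pm1$. We also show that all
zeros off the origin can be non-real, and that in the naturally labeled case all
but $O(\log d)$ of $d$ zeros can be non-real.
\end{abstract}

\maketitle

\section{The Neggers-Stanley conjecture}

A \emph{labeled poset} $P$ is a partial order $\prec$ on $[p]=\{1,\ldots,p\}$.
It is \emph{naturally labeled} if $\prec$ is contained in the usual order $<$,
and its \emph{width} is the size of a largest antichain. A \emph{linear
extension} of $P$ is a word $\pi=\pi_1\cdots\pi_p$ listing $[p]$ so that $i$
comes before $j$ whenever $i\prec j$. Write $\des(\pi)$ for the number of
indices $i$ with $\pi_i>\pi_{i+1}$. The \emph{$W$-polynomial} of $P$ is
$$
W(P)=W(P,t)=\sum_{\pi}t^{\des(\pi)},
$$
the sum being over all linear extensions.

In the disjoint union $P\sqcup Q$ and the ordinal sum $P\oplus Q$ (where all of
$Q$ lies above all of $P$) we shift the labels of $Q$ above those of $P$. Both
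operations preserve natural labelings. The width of $P\oplus Q$ is the larger of
the two widths, and
$$
W(P\oplus Q)=W(P)W(Q).
$$

\begin{example}
Let $C_n$ be the chain $1\prec\cdots\prec n$. Then $W(C_n)=1$ and, see
\cite{B04},
\begin{equation}\label{two}
w_{m,n}(t):=W(C_m\sqcup C_n,t)=\sum_{k}\binom mk\binom nk t^k .
\end{equation}
In particular $E_n:=C_n\sqcup C_1$ has $W(E_n)=1+nt$.
\end{example}

The polynomials \eqref{two} are real-rooted. Neggers \cite{Neggers}, for natural
labelings, and later Stanley, for all labelings, expected this to be the rule.

\begin{conjecture}[Neggers-Stanley]
The $W$-polynomial of a labeled poset has no non-real zeros.
\end{conjecture}

Br\"and\'en \cite{B04} disproved the conjecture. He added one relation to
$C_m\sqcup C_n$ and proved that the number of non-real zeros then tends to
infinity with $\min(m,n)$. Stembridge \cite{Stembridge} found a naturally
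labeled counterexample with $17$ elements, whose ordinal sums again have
arbitrarily many non-real zeros, and Alexandersson \cite{A26} recently found one
among skew shapes. In the other direction, Reiner and Welker
\cite[Section 4]{RW} showed that $W(P)$ has a real zero if $P$ is naturally
labeled and not a chain. It appears to be open whether the coefficients of
$W(P)$ are always log-concave, see \cite{Brenti,B15}. Alexandersson and Jal
\cite{AJ} proved that they are for naturally labeled posets of width two.

We sharpen Br\"and\'en's theorem with regard to both the number and the position
of the zeros. Every zero off the origin can be non-real (Theorem~\ref{none}).
For naturally labeled posets, all but $O(\log d)$ of $d$ zeros can be non-real
(Theorem~\ref{few}). Our main result, Theorem~\ref{main}, describes the divisors
of $W$-polynomials completely, for arbitrary and for natural labelings. The
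corresponding question for chromatic polynomials is studied in \cite{CM}. We
also show that every log-concave polynomial is a limit of normalized
$W$-polynomials (Theorem~\ref{lc}). Two ideas used throughout are taken from
\cite{B04}: to tie two chains together by extra relations, and to let a chain
grow and apply Hurwitz's theorem to the rescaled limit.

\section{Counterexamples with no negative zeros}

A \emph{peaked chain} of type $(m,n)$ is a chain
$c_1\prec\cdots\prec c_{m+n-1}$ labeled so that
$$
c_1<\cdots<c_m>\cdots>c_{m+n-1}.
$$
As a word it has $n-1$ descents. Counting the two ends, it has $m$ \emph{left
gaps} before the peak $c_m$ and $n$ \emph{right gaps} after it. Suppose that we
insert into one gap a decreasing word of length $l\geq1$ whose letters exceed
all the $c_i$. Then the number of descents grows by $l$ if the gap is a left
gap, and by $l-1$ if it is a right gap.

Let $Q_{m,n}$ consist of a peaked chain of type $(m,n)$, a chain
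$z_1\prec z_2\prec z_3$ with labels $z_1>z_2>z_3>c_m$, and the relation
$z_1\prec c_m$. A linear extension in which the $z$'s occupy $i$ right gaps has
$n+2-i$ descents. Since $z_1$ is in a left gap we have $i\le2$. Counting the
cases $i=2,1,0$ gives
\begin{equation}\label{quad}
W(Q_{m,n})=t^n\left(m\binom n2+n\left(\binom{m+1}2+m\right)t
+\binom{m+2}3t^2\right).
\end{equation}

\begin{theorem}\label{none}
Let $q,r\geq0$. There is a labeled poset of width at most two whose
$W$-polynomial has, apart from the origin, exactly $2q$ non-real zeros and $r$
real zeros, all of them simple.
\end{theorem}

\begin{proof}
If the quadratic in \eqref{quad} is written $a+bt+ct^2$, then
$$
\frac{b^2}{ac}=\frac{3n(m+3)^2}{(n-1)(m+1)(m+2)} .
$$
For $m=15$ and $n\geq10$ this is less than $4$ and strictly decreasing in $n$.
So these quadratics have non-real zeros, and no two of them share a zero. Take
the ordinal sum of $C_1$, $Q_{15,10},\ldots,Q_{15,9+q}$ and $E_1,\ldots,E_r$.
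\end{proof}

For instance, $Q_{15,10}$ has $27$ elements and
$$
W(Q_{15,10})=5t^{10}(135+270t+136t^2).
$$
Peaked chains also show that log-concavity is the most one can hope to save of
the conjecture, among properties that survive limits and multiplication or
division by monomials.

\begin{theorem}\label{lc}
Let $a_0,\ldots,a_d$ be positive numbers with $a_j^2\geq a_{j-1}a_{j+1}$ for
$0<j<d$, and let $\varepsilon>0$. There are a labeled poset $P$, an integer $k$
and a number $c>0$ such that the absolute values of the coefficients of
$ct^{-k}W(P)-\sum_ja_jt^j$ sum to less than $\varepsilon$.
\end{theorem}

\begin{proof}
Fix an integer $L\geq1$. Put $H_0=0$ and $H_j=\lceil La_{j-1}/a_j\rceil+j$ for
$1\le j\le d$. This sequence is strictly increasing. Start with a chain
$z_1\prec\cdots\prec z_{d+L}$, and for $1\le j\le d$ place $H_j-H_{j-1}-1$ new
minimal elements below $z_j$. Let $X$ be the set of new elements and $Q$ the
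resulting poset. Form $P_N$ from $Q$ and a peaked chain of type $(N,N)$ by
requiring $x\prec c_N\prec z_{d+1}$ for all $x\in X$, and $c_N\prec z_{d+1}$
also if $X$ is empty. The elements of $Q$ get the largest labels.

Only $O(N^{|Q|-1})$ linear extensions have two elements of $Q$ in the same gap.
Any other linear extension has $N-1+|X|+j$ descents, where $j\le d$ is the
number of $z$'s before $c_N$. The poset $X\cup\{z_1,\ldots,z_j\}$ is a forest
whose hook lengths are $H_1,\ldots,H_j$ and ones. By the hook formula
\cite[Section 5.1.4, Exercise 20]{Knuth} it has $(|X|+j)!/(H_1\cdots H_j)$
linear extensions. Hence the number of these linear extensions of $P_N$ with a
given $j$ is
$$
\binom N{|X|+j}\frac{(|X|+j)!}{H_1\cdots H_j}\binom N{d+L-j}.
$$
Therefore, in the norm of the theorem,
$$
\lim_{N\to\infty}N^{-|Q|}\,t^{-(N-1+|X|)}W(P_N)
=\sum_{j=0}^d\frac{t^j}{H_1\cdots H_j\,(d+L-j)!}.
$$
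The coefficients of $t^j$ and $t^{j-1}$ on the right have ratio
$(d+L-j+1)/H_j$, which tends to $a_j/a_{j-1}$ as $L\to\infty$.
\end{proof}

\section{Naturally labeled counterexamples with few real zeros}

Let $B$ be a labeled poset on $[p]$. Let $\Omega(B,n)$ count the maps
$\phi:[p]\to[n]$ such that $i\prec j$ implies $\phi(i)\geq\phi(j)$, with strict
inequality when $i>j$. By \cite[Theorem 3.15.8]{EC1},
$$
\sum_{n\geq0}\Omega(B,n+1)t^n=\frac{W(B)}{(1-t)^{p+1}}.
$$
We have $\Omega(B\sqcup C_i,n+1)=\binom{n+i}i\Omega(B,n+1)$. So passing from $i$
to $i+1$ multiplies the coefficient of $t^n$ by $(n+i+1)/(i+1)$, which gives
\begin{equation}\label{rec}
(i+1)W(B\sqcup C_{i+1})=(i+1+pt)W(B\sqcup C_i)
+t(1-t)\frac{d}{dt}W(B\sqcup C_i)
\end{equation}
for $i\geq0$. In particular $\deg W(B\sqcup C_i)\le\deg W(B)+i$.

Now let $B$ be naturally labeled and let $0\le k\le l<h$. Define
$T_N(B;k,l,h)$ as follows. Take the disjoint union of
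$C_N\oplus\{c\}\oplus B$ and a chain $z_1\prec\cdots\prec z_h$, and add the
relations $c\prec z_{l+1}$ and, if $k\geq1$, $z_k\prec c$. Label the elements
increasingly in the order
$$
C_N,\quad z_1,\ldots,z_k,\quad c,\quad B,\quad z_{k+1},\ldots,z_h .
$$
This labeling is natural, and the width exceeds that of $B$ by at most one.

In a linear extension, the number $j$ of $z$'s before $c$ satisfies
$k\le j\le l$. The letter after $c$ is larger than $c$. The letter before $c$ is
larger than $c$ exactly when it is $z_j$ and $j>k$. Hence
\begin{equation}\label{window}
W(T_N(B;k,l,h))=\sum_{j=k}^{l}A_j\,W(B\sqcup C_{h-j}),
\end{equation}
where $A_k=w_{N,k}$ and $A_j=w_{N,j}+(t-1)w_{N,j-1}$ for $j>k$. By \eqref{two},
$A_j$ is a polynomial in $N$ and $t$, of degree at most $j$ in each, and its
leading term in $N$ is $(Nt)^j/j!$.

\begin{theorem}\label{few}
For every $d\geq1$ there is a naturally labeled poset whose $W$-polynomial has
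degree $d$ and at most $8\log_3(3d)$ real zeros, all of them simple.
\end{theorem}

\begin{proof}
Suppose that $P$ is naturally labeled and that $f=W(P)$ has degree $D$ and
exactly $R$ real zeros, all simple. These zeros are negative. We construct a
poset with the same properties for the pair $(3D+6,R+6)$.

Let $B=P\oplus P\oplus P\oplus C_M$ and $p=|B|$. By \eqref{rec},
$$
W(B\sqcup C_1)=f^2g,\qquad g=(1+pt)f+3t(1-t)f'.
$$
As $M\to\infty$ we have $g/p\to tf$, and $\deg g\le D+1$. So we can fix $M$ such
that $g$ has degree $D+1$ and exactly $R+1$ real zeros, all simple. None of them
is $0$ or a zero of $f$.

Put $W_N=W(T_N(B;0,5,6))$. By \eqref{window}, $\deg W_N\le3D+6$ and
$$
N^{-5}W_N\to t^5f^2g/120\qquad(N\to\infty).
$$
The limit has degree $3D+6$. So for large $N$ the polynomial $W_N$ has this
degree too, and its zeros converge to those of the limit. Zeros that approach
non-real points are eventually non-real. Those that approach the $R+1$ real
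zeros of $g$ are eventually real and simple. Two kinds of zeros remain.

Five zeros approach the origin. We have $w_{N,j}(x/N)\to L_j(-x)$, where $L_j$
is the Laguerre polynomial, and $W(B\sqcup C_i,0)=1$. Thus the sum
\eqref{window} telescopes in the limit, and $W_N(x/N)\to L_5(-x)$. Since $L_5$
has five simple real zeros, these five zeros are eventually real and simple.

Two zeros approach each real zero $t_0$ of $f$. Put $b=1-t_0$. By \eqref{rec},
for $i\le3$ the expansion of $W(B\sqcup C_i)$ at $t_0$ begins with
$$
f'(t_0)^3\binom3i(t_0b)^i(t-t_0)^{3-i}.
$$
The terms of \eqref{window} with $6-j>3$ are $O(N^2)$. Consequently
\begin{align*}
N^{-3}W_N(t_0+x/N)&\to f'(t_0)^3t_0^6\sum_{i=1}^3\binom3i
\frac{b^ix^{3-i}}{(6-i)!}\\
&=\frac{f'(t_0)^3t_0^6\,b}{120}\,(3x^2+15bx+20b^2).
\end{align*}
The discriminant is $-15b^2<0$, so these two zeros are eventually non-real. Thus
$W_N$ has exactly $R+6$ real zeros for large $N$, all simple.

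The theorem follows by induction on $d$. For $d\le8$ take
$E_1\oplus\cdots\oplus E_d$. For $d\geq9$ write $d=3D+6+e$ with $D\geq1$ and
$e\in\{0,1,2\}$. Apply the construction to a poset for $D$, and take the ordinal
sum with $e$ different posets $E_n$ for which $-1/n$ is not already a zero. The
number of real zeros is at most $8\log_3(3D)+8\le8\log_3(3d)$.
\end{proof}

\section{Counterexamples with prescribed zeros}

A $W$-polynomial has non-negative integer coefficients, and its constant term is
$1$ if the labeling is natural. These facts are the only restrictions on its
divisors.

\begin{theorem}\label{main}
Let $f\in\ZZ[t]$ be non-zero.
\begin{itemize}
\item[(a)] There is a labeled poset $P$ such that $f$ divides $W(P)$ in $\QQ[t]$
if and only if $f$ has no positive real zero.
\item[(b)] There is a naturally labeled poset $P$ such that $f$ divides $W(P)$
in $\ZZ[t]$ if and only if $f$ has no positive real zero and $f(0)=\pm1$.
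\end{itemize}
In both cases $P$ can be chosen of width at most four.
\end{theorem}

To a labeled poset $P$ we attach the rational function
$$
u_P(t)=|P|+(1-t)\frac{W'(P,t)}{W(P,t)}.
$$
The product rule and the case $i=0$ of \eqref{rec} give
\begin{equation}\label{u}
u_{P\oplus Q}=u_P+u_Q,\qquad W(P\sqcup C_1)=(1+tu_P)W(P).
\end{equation}
So to make $\alpha$ a zero it suffices to write $-1/\alpha$ as a sum of values
$u_P(\alpha)$. The main point is that these values form a group.

For the next three lemmas, let $f\in\ZZ[t]$ be irreducible of degree $D\geq1$
with no zero in $[0,\infty)$. Let $\alpha$ be a zero of $f$, $s=1/\alpha$ and
$K=\QQ(\alpha)$. We assume that
\begin{equation}\label{star}
W(P,\alpha)\neq0\ \text{ for all naturally labeled $P$ of width at most four.}
\tag{$*$}
\end{equation}
The same then holds at every conjugate of $\alpha$. For $w=2,3$ let
$S_w\subset K$ be the set of values $u_P(\alpha)$ for naturally labeled $P$ of
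width at most $w$. By \eqref{u} it is closed under addition. Let $\Lambda$ be
the additive group generated by $S_2$.

We write $K\otimes\RR=\prod_\sigma K_\sigma$. Here $\sigma$ runs over the
embeddings of $K$ in $\CC$ up to complex conjugation, and $K_\sigma$ is $\RR$ or
$\CC$. The image of $x\in K$ in $K_\sigma$ is denoted $x_\sigma$.

\begin{lemma}\label{span}
The set $S_2$ contains $1$ and spans $K$ over $\QQ$, and $\Lambda$ has dense
image in each $K_\sigma$. Moreover, the map
$y\mapsto(y(\alpha_\sigma),y'(\alpha_\sigma))_\sigma$ sends the real span of
$u_{E_0},\ldots,u_{E_{2D-1}}$ onto $\prod_\sigma K_\sigma^2$.
\end{lemma}

\begin{proof}
We have
$$
u_{E_n}=n+\frac{n+1}{1+nt},
$$
and in particular $u_{E_0}=1$. The rational span of
$u_{E_0},\ldots,u_{E_{2D-1}}$ therefore consists of all quotients
$g/\prod_{n<2D}(1+nt)$ with $g\in\QQ[t]$ and $\deg g<2D$. The denominator is
prime to $f$ by \eqref{star}, so this span maps onto $\QQ[t]/(f^2)$. Hence the
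values $u_{E_n}(\alpha)$, $n<2D$, span $K$. The last assertion follows from the
Chinese remainder theorem.

The group $\Lambda$ contains the non-zero numbers
$$
x_n=\frac{n+1}{1+n\alpha}-\frac{n+2}{1+(n+1)\alpha}
=\frac{s(1-s)}{(n+s)(n+1+s)},
$$
which tend to $0$ in each $K_\sigma$. If $K_\sigma=\CC$, then
$x_n/x_{n+1}=(n+2+s)/(n+s)$ is non-real there. So $\Lambda$ contains arbitrarily
small $\RR$-bases of $K_\sigma$, and is dense in it.
\end{proof}

\begin{lemma}\label{neg}
If $K_\sigma=\RR$, then $x_\sigma<0$ for some $x\in S_2$.
\end{lemma}

\begin{proof}
Evaluate everything at $t=\alpha_\sigma<0$. Put $b=1-t>1$ and
$r_{m,n}=w_{m,n+1}/w_{m,n}$. By \eqref{rec} with $B=C_m$,
$$
t\,u_{C_m\sqcup C_n}=(n+1)r_{m,n}-nb-1 .
$$
So it suffices to find $m,n$ with $r_{m,n}>b$.

By \eqref{two}, $\sum_nw_{m,n}z^n=(1-bz)^m/(1-z)^{m+1}$. Logarithmic
differentiation in $z$ yields
$$
r_{m,n}=\frac{(1+b)n+1+mt}{n+1}-\frac{bn}{(n+1)\,r_{m,n-1}}.
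$$
Choose $\varphi\in(0,\pi)$ with $\varphi/\pi$ irrational. Since $1+b>2\sqrt b$,
there is $\lambda>0$ with $1+b+\lambda t=2\sqrt b\cos\varphi$. Put
$m=\lfloor\lambda n\rfloor$, and let $n\to\infty$ along a subsequence for which
$r_{m,n}$ has a limit $r$ in $\RR\cup\{\infty\}$. Then $r_{m,n+j}\to G^j(r)$ for
each fixed $j\geq0$, where
$$
G(x)=2\sqrt b\cos\varphi-b/x .
$$
This M\"obius map has a matrix with eigenvalues $\sqrt b\,e^{\pm i\varphi}$, so
on $\RR\cup\{\infty\}$ it is conjugate to an irrational rotation. Hence
$G^j(r)\in(b,\infty)$ for some $j$, and then $r_{m,n+j}>b$ for large $n$ in the
subsequence.
\end{proof}

\begin{lemma}\label{group}
The set $S_3$ is a group under addition.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset K\otimes\RR$ be the closed convex cone generated by
$S_3$. We fix $\sigma$ and show that $\mathcal C$ contains the factor
$K_\sigma$. To do so we build posets $P$ for which $W(P)$ almost vanishes at
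$\alpha_\sigma$, so that $u_P(\alpha_\sigma)$ is large and has any argument we
like.

\emph{Choice of parameters.}
Let $B_1,\ldots,B_r$ be the posets $E_0,\ldots,E_{2D-1}$, together with a poset
given by Lemma~\ref{neg} if $K_\sigma=\RR$. Consider the functions
$$
y=\sum_{i=1}^r\theta_iu_{B_i},\qquad \theta_1,\ldots,\theta_r>0 .
$$
Their values at $\alpha_\sigma$ fill an open convex cone
$\Gamma\subset K_\sigma$. If $K_\sigma=\RR$, then $\Gamma=\RR$. Otherwise the
closure of $\Gamma$ contains $1$ and the non-real number
$u_{E_1}(\alpha_\sigma)=(3+\alpha_\sigma)/(1+\alpha_\sigma)$. In both cases
$\Gamma$ contains a root of unity of some order $d+1\geq2$, with $d=1$ in the
real case. For $k\geq1$ put $h=2k+d$ and
$$
v(x)=\sum_{j=k}^{k+d}\frac{x^{h-j}}{j!\,(h-j)!}.
$$
As $k\to\infty$ we have $k!\,(k+d)!\,x^{-k}v(x)\to1+x+\cdots+x^d$, with equality
for all $k$ if $d=1$. So we can fix $k$ such that $v$ has a simple zero
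$\rho\in\Gamma$.

By Lemma~\ref{span}, the vectors $(y(\alpha_\tau),y'(\alpha_\tau))_\tau$ fill an
open subset of $\prod_\tau K_\tau^2$. We can therefore fix the $\theta_i>0$ so
that
$$
y(\alpha_\sigma)=\rho,\qquad y'(\alpha_\sigma)\neq0,\qquad
v(y(\alpha_\tau))\neq0\ \text{ for }\tau\neq\sigma .
$$
We also fix a sequence of integers $N\to\infty$ along which all the fractional
parts $\{N\theta_i\}$ converge. Limits below are taken along this sequence.

\emph{The posets.}
Let $\gamma\in\Lambda$, say $\gamma=x'-x$ with $x,x'\in S_2$. For some $m\geq1$
the multiple $mx$ is an integer combination of the $u_{B_i}(\alpha)$, and
$\gamma=(x'+(m-1)x)-mx$. Hence
$$
\gamma=u_{B_0}(\alpha)+\sum_{i=1}^r\delta_iu_{B_i}(\alpha),
\qquad\delta_i\in\ZZ,
$$
for some naturally labeled $B_0$ of width at most two. For large $N$, let $B$ be
the ordinal sum of $B_0$ and of $\lfloor N\theta_i\rfloor+\delta_i$ copies of
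$B_i$ for each $i\geq1$. Then
$$
u_B=Ny+e_N,\qquad
e_N=u_{B_0}+\sum_{i=1}^r(\delta_i-\{N\theta_i\})u_{B_i}.
$$
The functions $e_N$ are holomorphic and uniformly bounded near every
$\alpha_\tau$. The poset $P_N=T_N(B;k,k+d,h)$ is naturally labeled and has width
at most three.

\emph{Asymptotics.}
Put $F_i=W(B\sqcup C_i)/W(B)$. By \eqref{rec} we have $F_0=1$ and
$$
(i+1)F_{i+1}=(i+1+tu_B)F_i+t(1-t)F_i' .
$$
So $F_i$ is a polynomial in $u_B,u_B',u_B'',\ldots$ whose coefficients lie in
$\QQ[t]$ and do not depend on $B$. It equals $(tu_B)^i/i!$ plus terms of lower
total degree. By \eqref{window}, $\Phi_N=W(P_N)/W(B)$ is a polynomial of the
same kind in $N,u_B,u_B',\ldots$, of total degree $h$, and its top homogeneous
part is $t^hN^hv(u_B/N)$. Substituting $u_B=Ny+e_N$ gives
$$
\Phi_N=N^ht^hv(y)+N^{h-1}\bigl(t^hv'(y)e_N+\psi\bigr)+O(N^{h-2})
$$
uniformly near every $\alpha_\tau$. Here $\psi$ is the homogeneous part of
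degree $h-1$ evaluated at $1,y,y',\ldots$, so it depends on neither $N$ nor
$\gamma$. By Cauchy's estimates we may differentiate this expansion.

For $\tau\neq\sigma$ it follows that $\Phi_N'/\Phi_N$ is bounded at
$\alpha_\tau$. At $\alpha_\sigma$ the first term vanishes, and we get
\begin{align*}
N^{1-h}\Phi_N(\alpha_\sigma)&\to\alpha_\sigma^hv'(\rho)(\gamma_\sigma+\kappa),\\
N^{-h}\Phi_N'(\alpha_\sigma)&\to\alpha_\sigma^hv'(\rho)\,y'(\alpha_\sigma),
\end{align*}
where $\kappa\in K_\sigma$ does not depend on $\gamma$. Now
$$
u_{P_N}=N+h+1+u_B+(1-t)\Phi_N'/\Phi_N .
$$
Let $\xi=(1+y(\alpha_\tau))_\tau\in K\otimes\RR$ and
$\beta=(1-\alpha_\sigma)y'(\alpha_\sigma)\neq0$. Whenever
$\gamma_\sigma\neq-\kappa$ we conclude that
$$
\lim\frac{u_{P_N}(\alpha)}N=\xi+\frac\beta{\gamma_\sigma+\kappa}\in\mathcal C,
$$
where the last summand lies in the factor $K_\sigma$. By Lemma~\ref{span} we can
let $\gamma_\sigma$ tend to $-\kappa$ from any direction in $K_\sigma$.
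Multiplying by $|\gamma_\sigma+\kappa|$ and taking limits shows that
$K_\sigma\subset\mathcal C$.

\emph{Conclusion.}
Since $\sigma$ was arbitrary, the convex cone generated by $S_3$ is dense in
$K\otimes\RR$, and hence equal to it. Let $x\in S_3$ be non-zero. By
Carath\'eodory's theorem, $-x$ is a positive combination of linearly independent
elements of $S_3$. All these vectors lie in $K$, so the coefficients are
rational. Thus $-mx\in S_3$ for some $m\geq1$, and $-x=-mx+(m-1)x\in S_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are clearly necessary. For sufficiency, ordinal sums and Gauss's
lemma reduce us to finding a poset with $W(P,\alpha)=0$, where $\alpha$ is a
zero of an irreducible $f$. The case $\alpha=0$ arises only in (a), and there
the chain $2\prec1$ will do. If $\alpha\neq0$ and \eqref{star} fails we are
done. So we may assume \eqref{star}. By Lemmas~\ref{span} and~\ref{group},
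$S_3$ is then a group that contains $\ZZ$ and spans $K$ over $\QQ$.

(a) Choose $m\geq1$ with $ms\in S_3$, and a poset $B$ of width at most three
with $u_B(\alpha)=-1-ms$. The chain $C$ given by $m\prec m-1\prec\cdots\prec1$
has $W(C)=t^{m-1}$, so $u_C(\alpha)=1+(m-1)s$. Thus
$u_{B\oplus C}(\alpha)=-s$. By \eqref{u}, the $W$-polynomial of
$(B\oplus C)\sqcup C_1$ vanishes at $\alpha$.

(b) It suffices to show that $-s\in S_3$, since by \eqref{u} this contradicts
\eqref{star}. As $f(0)=\pm1$, the minimal polynomial $\tilde f$ of $s$ is monic
with integer coefficients. So $\ZZ[s]$ is a finitely generated group, and we can
choose $M\geq1$ with $M\ZZ[s]\subset S_3$.

Let $Y_n$ be the poset on $[n]$ in which $i\prec j$ when $j-i\geq2$. It is
naturally labeled of width at most two. A linear extension ends in $n$ or in
$n,n-1$, so $W(Y_n)=W(Y_{n-1})+tW(Y_{n-2})$. It follows that the polynomials
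$g_m(x)=x^mW(Y_{2m},1/x)$ satisfy
$$
g_0=1,\qquad g_1=x+1,\qquad g_{m+1}=(x+2)g_m-g_{m-1}.
$$
Running the recurrence backwards gives $g_{-1}=1$. Because the recurrence is
reversible, the sequence $(g_m)_{m\geq-1}$ is purely periodic in the finite ring
$\ZZ[x]/(M,\tilde f^2)$. Hence there is $m\geq1$ such that $m\equiv-1\pmod M$
and $g_m=1$ in this ring. For this $m$,
$$
g_m(s)\in1+M\ZZ[s],\qquad g_m'(s)\in M\ZZ[s].
$$
Differentiating $W(Y_{2m},t)=t^mg_m(1/t)$ gives
$$
u_{Y_{2m}}(\alpha)=m(1+s)-s(s-1)\frac{g_m'(s)}{g_m(s)}.
$$
Let $\nu\in\ZZ$ be the determinant of multiplication by $g_m(s)$ on $\ZZ[s]$.
Then $\nu\equiv1\pmod M$, and $\nu/g_m(s)\in\ZZ[s]$ by the Cayley--Hamilton
theorem. Therefore
$$
\nu\,u_{Y_{2m}}(\alpha)\in-1-s+M\ZZ[s].
$$
The left-hand side, the number $1$ and the set $M\ZZ[s]$ all lie in the group
$S_3$. Hence so does $-s$.
\end{proof}

Thus the zeros of $W$-polynomials are exactly the algebraic numbers with no
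positive real conjugate. Those that occur for naturally labeled posets are
exactly the ones that are also reciprocals of algebraic integers. For example,
every root of unity other than $1$ is a zero of $W(P)$, with multiplicity as
large as we please, for some naturally labeled $P$ of width at most four.

\begin{remark}
Three questions are not settled here. First, Theorem~\ref{lc} is a converse to
the log-concavity conjecture, which we neither prove nor disprove. Second, by
\cite{RW} the bound in Theorem~\ref{few} cannot be lowered to zero, but we do
not know whether it can be lowered to a constant. Third, our proofs do not apply
to naturally labeled posets that are graded, and Theorem~\ref{main}(b) is false
for them as stated. Their $W$-polynomials are non-negative combinations of the
polynomials $t^i(1+t)^{d-2i}$, where $d$ is the degree \cite{Bsign}. They are
therefore palindromic and have no zeros on the unit circle other than $-1$.
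\end{remark}

\end{document}
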